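\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\logmeas{\mathrm{logmeas}\,}
\def\D{\mathcal{D}}

\begin{document}

\title[Wiman-Valiron estimates for Askey-Wilson series]{A short proof of the Wiman-Valiron estimate for Askey-Wilson series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Cheng and Chiang's Wiman-Valiron theory for the Askey-Wilson series of an entire function $f$ of log-order smaller than $2$. The proof uses one Cauchy estimate and a count of the jumps of the central index. It shows more: outside a set of radii of zero logarithmic density, a single term dominates the series. We deduce (i) the weighted tail estimate of Cheng and Chiang, and (ii) an asymptotic formula for $\D_q^nf/f$ on whole circles, which corrects an exponent in their formula. Their growth theorem for Askey-Wilson difference equations follows.
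\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:Intro}

The divided-difference operator $\D_q$ of Askey and Wilson \cite{AW} comes with a basis of interpolation polynomials $\phi_k(x;1)$, on which it acts much as $d/dx$ acts on powers of $x$. Ismail and Stanton \cite{IS} showed that entire functions of slow growth can be expanded in this basis.

The method of Wiman \cite{Wiman} and Valiron \cite{Valiron2} describes an entire function through the largest term of its power series; Hayman's survey \cite{Hayman} presents it by means of comparison sequences. Ishizaki and Yanagihara \cite{IY} carried that approach over to Newton series, Cheng \cite{Cheng} to Wilson series, and Cheng and Chiang \cite{CC} to Askey-Wilson series. The last paper treats entire functions whose \textbf{\textit{log-order}}
\[
	\sigma_{\log}:=\limsup_{r\to\infty}\frac{\ln^+\ln^+M(r;f)}{\ln\ln r},\qquad M(r;f):=\max_{|x|=r}|f(x)|,
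\]
is smaller than $2$. Its main theorem bounds a weighted sum of the terms that lie outside a window around the maximal term. The argument given there, the only one we know of, passes through connection coefficients between two polynomial bases, order formulas for the coefficients and the maximal term, two auxiliary entire functions, comparison sequences, and a four-part splitting of the sum.

None of this is needed. When $\sigma_{\log}<2$, the central index is $o(\ln r)$, so its jumps are sparse on the logarithmic scale. At a radius far from every jump, the same term is maximal on a much smaller and on a much larger circle. Comparison with these two circles shows that the other terms decay geometrically, with a ratio that tends to $0$. The theorem then amounts to summing a geometric series.

Domination by one term is a classical phenomenon for power series of very slow growth and for gap series; see Valiron \cite{Valiron1, Valiron2} and Erd\H{o}s and Macintyre \cite{EM}. The idea of staying away from the jumps of the central index belongs to that tradition. The contour integral that we use for the coefficients is also classical \cite{Gelfond}, and it appears in \cite[Lemma 4.2]{CC}. Our contribution is to show that these two devices suffice for Askey-Wilson series.

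We recall the operator and the basis in \S\ref{sec:Dq}, and state the results in \S\ref{sec:Main}. The complete proof of the main theorem consists of the two lemmas of \S\ref{sec:Prop} together with \S\ref{sec:pfone} and \S\ref{sec:pftail}. Differences are treated in \S\ref{sec:pfdiff} and difference equations in \S\ref{sec:App}. In \S\ref{sec:Disc} we compare the two proofs and examine the growth hypothesis.

The following conventions are used throughout.
\begin{enumerate}[(i)]
	\item The number $q\in(0,1)$ is fixed, and $\mathbb{N}_0:=\{0,1,2,\ldots\}$. We write $[k]_q:=(1-q^k)/(1-q)$, so that $1\le[k]_q\le(1-q)^{-1}$ for $k\ge1$.
	\item For a measurable set $E\subset[1,\infty)$ we put $\logmeas E:=\int_E dr/r$. The set has \textit{zero logarithmic density} if $\logmeas(E\cap[1,R])=o(\ln R)$ as $R\to\infty$.
	\item Implied constants may depend on $f$, $q$ and the fixed parameters, but not on $r$, $x$ or the summation index.
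\end{enumerate}

\section{The Askey-Wilson operator and the Askey-Wilson basis}
\label{sec:Dq}

For real $s\ge0$ put $x_s:=\frac12(q^s+q^{-s})$. These numbers increase with $s$, and $1\le x_s\le q^{-s}$.

\begin{definition}
The \textbf{\textit{Askey-Wilson basis}} at the point $1$ consists of the polynomials
\[
	\phi_k(x;1):=(-2)^kq^{\frac{k(k-1)}{2}}P_k(x),\qquad P_k(x):=\prod_{j=0}^{k-1}(x-x_j),\qquad k\in\mathbb{N}_0.
\]
With $x=\frac12(z+z^{-1})$, the \textbf{\textit{Askey-Wilson operator}} is
\[
	(\D_qf)(x):=\frac{f(\hat x)-f(\check x)}{\hat x-\check x},\qquad
	\hat x:=\frac{q^{\frac12}z+q^{-\frac12}z^{-1}}{2},\quad
	\check x:=\frac{q^{-\frac12}z+q^{\frac12}z^{-1}}{2}.
\]
\end{definition}

By \cite[Theorem 3.1]{IS}, an entire function with
\begin{equation}\label{growth}
	\limsup_{r\to\infty}\frac{\ln^+M(r;f)}{(\ln r)^2}<\frac{1}{2\ln q^{-1}}
\end{equation}
has a unique expansion
\begin{equation}\label{series}
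	f(x)=\sum_{k=0}^\infty a_k\phi_k(x;1)=\sum_{k=0}^\infty c_kP_k(x),\qquad c_k:=(-2)^kq^{\frac{k(k-1)}{2}}a_k,
\end{equation}
converging uniformly on compact sets. This applies whenever $\sigma_{\log}<2$.

The next formula is not used in the proof of the main theorem. In monic form, the differencing rule of Askey and Wilson \cite{AW} reads
\[
	\D_q\prod_{j=0}^{k-1}(x-x_{s+j})=q^{-\frac{k-1}{2}}[k]_q\prod_{j=0}^{k-2}(x-x_{s+j+\frac12}),\qquad k\ge1,\ s\ge0.
\]
Hence $\D_q^nP_k=0$ for $k<n$, while for $k\ge n$
\begin{equation}\label{DP}
	\D_q^nP_k(x)=d_{k,n}\prod_{j=0}^{k-n-1}(x-x_{j+\frac n2}),\qquad
	d_{k,n}:=q^{\frac{n(n+1)}{4}-\frac{nk}{2}}\prod_{i=0}^{n-1}[k-i]_q.
\end{equation}

\section{Main results}
\label{sec:Main}

In \S\S\ref{sec:Main}--\ref{sec:Proofs}, $f$ is a transcendental entire function of log-order $\sigma_{\log}<2$, with expansion \eqref{series}. Note that $\sigma_{\log}\ge1$, because $f$ is not constant. For $r>0$ put
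\begin{equation}\label{tk}
	t_k(r):=\max_{|x|=r}|a_k\phi_k(x;1)|=|a_k\phi_k(-r;1)|=|c_k|\prod_{j=0}^{k-1}(r+x_j).
\end{equation}
Since \eqref{series} converges at $-r$, we have $t_k(r)\to0$ as $k\to\infty$.

\begin{definition}
The \textbf{\textit{maximal term}} of the series is $\mu(r)=\mu_q(r;f):=\max_kt_k(r)$. Its \textbf{\textit{central index}} $\nu(r)=\nu_q(r;f)$ is the largest $k$ with $t_k(r)=\mu(r)$.
\end{definition}

Here is the main theorem of Cheng and Chiang.

\begin{theorem}[{\cite[Theorem 3.2]{CC}}]
\label{tail}
There is a set $E\subset[1,\infty)$ of zero logarithmic density with the following property. For all $\delta\in(0,1)$, $h\ge0$, $\beta>0$ and $\omega\in(0,\beta)$,
\[
	\sum_{k:|k-N|\ge\kappa}q^{-hk}[k]_q^h\,|a_k\phi_k(-r;1)|=o\Big(\mu_q(r;f)\,q^{-hN}[N]_q^h\,b(N)^{\frac{\omega-1}{2}}\Big)
\]
as $r\to\infty$ outside $E$. Here $N=\nu_q(r;f)$, $b(N):=N^{-1+\delta}$, and $\kappa$ is the integer part of $\sqrt{\frac{\beta}{b(N)}\ln\frac{1}{b(N)}}$.
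\end{theorem}

In \cite{CC} the set $E$ may depend on $\delta$, and on a parameter $\gamma\in(1,\frac{1}{\sigma_{\log}-1})$ that does not occur in the estimate. Our set depends on neither. We obtain Theorem~\ref{tail} from the following stronger statement.

\begin{theorem}
\label{one}
Let $0<\theta<2-\sigma_{\log}$ and $\varepsilon(r):=e^{-(\ln r)^\theta}$. There is a set $E\subset[1,\infty)$ of zero logarithmic density such that
\begin{equation}\label{geom}
	t_k(r)\le\varepsilon(r)^{|k-N|}\mu(r),\qquad N=\nu(r),
\end{equation}
for all $r\in[1,\infty)\setminus E$ and all $k\in\mathbb{N}_0$.
\end{theorem}

The same set of radii serves for the differences of $f$.

\begin{theorem}
\label{diff}
Let $\theta$ and $\varepsilon(r)$ be as in Theorem~\ref{one}, and let $E$ be the set constructed in its proof. For each $n\in\mathbb{N}_0$,
\begin{equation}\label{mono}
	x^n(\D_q^nf)(x)=d_{N,n}\,c_Nx^N\big(1+O(\varepsilon(r))\big),\qquad N=\nu(r),
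\end{equation}
uniformly on $|x|=r$ as $r\to\infty$ outside $E$. Consequently, for every $A>0$,
\begin{equation}\label{ratio}
	q^{\frac{nN}{2}-\frac{n(n+1)}{4}}\left(\frac{x}{[N]_q}\right)^n(\D_q^nf)(x)=\big(1+o(N^{-A})\big)f(x).
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{ratio} corresponds to \cite[Theorem 3.3]{CC}, where the error term is $o(N^{-4(1-\delta)})M(r;f)$ and the power of $q$ is printed as $q^{nN-n(n+1)/2}$. That exponent has to be halved. Indeed, \eqref{ratio} shows that with the printed power the left side is $o(|f(x)|)$ for $n\ge1$, so the printed formula fails at points of maximum modulus.
\end{remark}

\section{Properties of the maximal term and central index}
\label{sec:Prop}

The first lemma transfers information from one circle to another.

\begin{lemma}
\label{compare}
If $\nu(s)=N$, then for every $r>0$
\begin{equation}\label{transfer}
	\frac{t_k(r)}{t_N(r)}\le\prod_{j=k}^{N-1}\frac{s+x_j}{r+x_j}\quad(k<N),\qquad
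	\frac{t_k(r)}{t_N(r)}\le\prod_{j=N}^{k-1}\frac{r+x_j}{s+x_j}\quad(k>N).
\end{equation}
The function $\nu$ is non-decreasing, and $\nu(r)\to\infty$ and $\mu(r)\to\infty$ as $r\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{tk}, each quotient in \eqref{transfer} equals the product on its right multiplied by $t_k(s)/t_N(s)$, which is at most $1$. For $r>s$ the first inequality gives $t_k(r)<t_N(r)$ whenever $k<N$, so $\nu(r)\ge\nu(s)$. Finally, $c_m\ne0$ for infinitely many $m\ge1$. For each such $m$, the polynomial $t_m(r)$ has degree $m$, so it tends to $\infty$ and eventually exceeds $t_0(r),\ldots,t_{m-1}(r)$.
\end{proof}

The second lemma turns the growth hypothesis into a bound for the late terms.

\begin{lemma}
\label{late}
Let $\sigma_{\log}-1<\tau<1$. For all sufficiently large $r$,
\[
	t_k(r)\le r^{-k}\quad\text{whenever }k\ge(\ln r)^\tau,\qquad\text{and}\qquad\nu(r)<(\ln r)^\tau.
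\]
\end{lemma}

\begin{proof}
For $R>x_k$, termwise integration of \eqref{series} gives
\[
	c_k=\frac{1}{2\pi i}\int_{|y|=R}\frac{f(y)}{P_{k+1}(y)}\,dy.
\]
Indeed, $P_m/P_{k+1}$ is a polynomial if $m>k$, equals $1/(y-x_k)$ if $m=k$, and is $O(|y|^{-2})$ with all its poles inside the circle if $m<k$.

Let $k\ge(\ln r)^\tau$. Put $\rho:=\exp(k^{1/\tau})\ge r$ and $R:=\rho^3$. Since $\sigma_{\log}<1+\tau$, we have $\ln M(R;f)=o((\ln\rho)^{1+\tau})=o(k\ln\rho)$ as $k\to\infty$. Since $\tau<1$, we also have $q^{-k}=o(\rho)$. So if $r$, and with it $k$, is large, then
\[
	M(R;f)\le\rho^{k/2},\qquad x_k\le\rho,\qquad\rho\ge64.
\]
On the contour $|P_{k+1}(y)|\ge(R/2)^{k+1}$, and therefore
\[
	t_k(r)\le|c_k|(2\rho)^k\le2M(R;f)\Big(\frac{4\rho}{R}\Big)^k\le2\cdot4^k\rho^{-3k/2}\le\rho^{-k}\le r^{-k}.
\]
As $\mu(r)>1$ for large $r$, none of these terms is maximal.
\end{proof}

\section{Proofs of the main results}
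\label{sec:Proofs}

\subsection{Proof of Theorem~\ref{one}}
\label{sec:pfone}

Fix $\tau$ with $\sigma_{\log}-1<\tau<1-\theta$, and put $L(r):=2/\varepsilon(r)$, an increasing function. Since $\tau<1$ and $\theta<1$, we can choose $r_0\ge e$ so that for all $r\ge r_0$ the conclusions of Lemma~\ref{late} hold, $\mu(r)\ge1$, and
\begin{equation}\label{nodes}
	q^{-(\ln r)^\tau}\le r/L(r).
\end{equation}
In particular $L(r)<r$ for $r\ge r_0$. Define
\[
	E:=[1,r_0)\cup\big\{r\ge r_0:\ \nu\big(r/L(r)\big)<\nu\big(rL(r)\big)\big\}.
\]

If $r\in E\cap[r_0,R]$, then $\nu$ jumps at some point $s<R^2$ with $|\ln r-\ln s|\le\ln L(R)$. Being non-decreasing with values in $\mathbb{N}_0$, the function $\nu$ has at most $\nu(R^2)$ jumps in $(0,R^2)$. Hence, by Lemma~\ref{late},
\[
	\logmeas(E\cap[1,R])\le\ln r_0+2\nu(R^2)\ln L(R)=O\big((\ln R)^{\tau+\theta}\big)=o(\ln R).
\]

Now let $r\in[1,\infty)\setminus E$, and write $L=L(r)$, $\varepsilon=\varepsilon(r)$ and $N=\nu(r)$. Then
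\[
	\nu(r/L)=\nu(rL)=N<(\ln r)^\tau,
\]
and \eqref{nodes} gives $x_j\le r/L$ for all $j<(\ln r)^\tau$. There are three cases with $k\ne N$.
\begin{enumerate}[(i)]
	\item If $k<N$, use \eqref{transfer} with $s=r/L$. Each of the $N-k$ factors is at most $2s/r=\varepsilon$.
	\item If $N<k<(\ln r)^\tau$, use \eqref{transfer} with $s=rL$. Each of the $k-N$ factors is at most $2r/s=\varepsilon$.
	\item If $k\ge(\ln r)^\tau$, then $t_k(r)\le r^{-k}\le\varepsilon^{k-N}\mu(r)$, because $1/r\le\varepsilon\le1\le\mu(r)$.
\end{enumerate}
In each case \eqref{geom} holds. \hfill\qed

\subsection{Proof of Theorem~\ref{tail}}
\label{sec:pftail}

Take any $\theta\in(0,2-\sigma_{\log})$ and the set $E$ just constructed. Let $h\ge0$, and let $r\notin E$ be so large that $q^{-h}\varepsilon(r)\le\frac12$ and $N\ge1$. By \eqref{geom}, for every integer $\kappa\ge1$,
\begin{equation}\label{sum}
	\sum_{k:|k-N|\ge\kappa}q^{-h(k-N)}t_k(r)\le2\mu(r)\sum_{p=\kappa}^\infty\big(q^{-h}\varepsilon(r)\big)^p\le4\big(q^{-h}\varepsilon(r)\big)^\kappa\mu(r).
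\end{equation}
The integer $\kappa$ of Theorem~\ref{tail} is at least $1$ for large $r$, since $N\to\infty$. Also $[k]_q\le[N]_q/(1-q)$ for all $k$. So the sum in Theorem~\ref{tail} is
\[
	O\big(\varepsilon(r)\,\mu(r)\,q^{-hN}[N]_q^h\big).
\]
Finally, $N\le\ln r$ by Lemma~\ref{late}, so $\varepsilon(r)\le e^{-N^\theta}$. This is smaller than every power of $N$, and in particular it is $o(b(N)^{\frac{\omega-1}{2}})$. \hfill\qed

\subsection{Proof of Theorem~\ref{diff}}
\label{sec:pfdiff}

Let $|x|=r\notin E$ be large, so that $N\ge n$, and write $\varepsilon=\varepsilon(r)$. The number $(\D_q^nf)(x)$ is a finite linear combination of values of $f$, with coefficients independent of $f$. We may therefore apply $\D_q^n$ to \eqref{series} term by term.

By \eqref{nodes}, $\sum_{j<N}x_j\le q^{-N}/(1-q)=O(\varepsilon r)$. Since $x_{j+n/2}\le x_{j+n}$, formulas \eqref{tk} and \eqref{DP} give
\[
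	\mu(r)=|c_N|r^N\big(1+O(\varepsilon)\big),\qquad x^nc_N\D_q^nP_N(x)=d_{N,n}c_Nx^N\big(1+O(\varepsilon)\big).
\]
The same formulas give, for every $k\ge n$,
\[
	|x^nc_k\D_q^nP_k(x)|\le d_{k,n}t_k(r)\le(1-q)^{-n}d_{N,n}\,q^{-\frac n2(k-N)}t_k(r).
\]
By \eqref{sum} with $h=n/2$ and $\kappa=1$, the terms with $k\ne N$ contribute $O(\varepsilon\,d_{N,n}\mu(r))$ in total. This proves \eqref{mono}.

For \eqref{ratio}, divide \eqref{mono} by its case $n=0$ and use
\[
	d_{N,n}=q^{\frac{n(n+1)}{4}-\frac{nN}{2}}[N]_q^n\big(1+O(q^N)\big).
\]
The resulting relative error is $O(e^{-N^\theta}+q^N)=o(N^{-A})$. \hfill\qed

\section{Applications}
\label{sec:App}

The result of \cite{CC} on difference equations is unaffected by the change of exponent, and it follows quickly from \eqref{mono}.

\begin{theorem}[{\cite[Theorem 6.2]{CC}}]
Let $p_0,\ldots,p_n$ be polynomials, not all zero. Then the equation $\sum_{m=0}^np_m\D_q^mf=0$ has no transcendental entire solution of log-order smaller than $2$.
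\end{theorem}

\begin{proof}
Suppose that $f$ is such a solution. Evaluating the equation at $x=r\notin E$ and using \eqref{mono}, we get
\[
	\sum_{m:p_m\not\equiv0}p_m(r)\,r^{-m}d_{N,m}\big(1+o(1)\big)=0.
\]
The modulus of the $m$th term lies between two positive constant multiples of $r^{\deg p_m-m}q^{-mN/2}$. By Lemmas~\ref{compare} and \ref{late}, $q^{-N}\to\infty$ and $q^{-N}=r^{o(1)}$. So the term for which the pair $(\deg p_m-m,\,m)$ is lexicographically largest eventually exceeds all the others together in modulus. This is a contradiction.
\end{proof}

\section{Discussion}
\label{sec:Disc}

The comparison sequences of \cite{CC} lead to a Gaussian bound, essentially $e^{-p^2b(N)/2}$, for $t_{N+p}(r)/\mu(r)$. At $p=\kappa$ this is only a power of $N$, so by itself it cannot absorb the weight $q^{-h\kappa}$ when $h>0$. In \cite[\S5.2]{CC} the weight is handled by splitting the sum at $(1\pm\eta)N$. For $h>0$, however, the choice of $\eta$ in part (iii) of that argument forces $\eta N\to0$, whereas parts (i) and (ii) need $e^{-\eta N}$ to be small. The bound \eqref{geom} removes this difficulty, because its ratio $\varepsilon(r)$ is eventually smaller than any fixed power of $q$.

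Cheng and Chiang point out in \cite[\S7]{CC} that Theorem~\ref{tail} should persist under the weaker hypothesis $\ln M(r;f)=o((\ln r)^2)$. Our proof covers this case with two changes.
\begin{enumerate}[(i)]
	\item For any fixed $\lambda$ with $0<\lambda\le1/(2\ln q^{-1})$, the proof of Lemma~\ref{late} with $\rho=e^{k/\lambda}$ gives that lemma with $\lambda\ln r$ in place of $(\ln r)^\tau$. In particular $\nu(r)=o(\ln r)$.
	\item For each integer $m\ge2$, the argument of \S\ref{sec:pfone} with the constant $L=m$ then gives a set $E_m$ of zero logarithmic density, outside which \eqref{geom} holds with ratio $2/m$. Choose $R_m$ increasing to $\infty$ so that $(E_2\cup\cdots\cup E_m)\cap[1,R]$ has logarithmic measure at most $(\ln R)/m$ for all $R\ge R_m$. Then $E:=\bigcup_m(E_m\cap[R_m,\infty))$ has zero logarithmic density, and outside it \eqref{geom} holds with some $\varepsilon(r)\to0$.
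\end{enumerate}
The right side of \eqref{sum} is now $O(2^{-\kappa}\mu(r))$. This suffices, since $\kappa\ge N^{(1-\delta)/2}$ for large $N$.

Domination by a single term does not extend to all functions satisfying \eqref{growth}. Take $c_k=q^{2k^2}$. Then $t_k(r)\le2^k(q^{2k^2}r^k+q^{k^2})$, so the upper limit in \eqref{growth} is at most $1/(8\ln q^{-1})$. On the other hand $t_{k+1}(r)/t_k(r)=q^{4k+2}(r+x_k)$, so $t_N(r)\ge t_{N-1}(r)$ implies $t_{N+1}(r)\ge q^4\mu(r)$ for every large $r$. We do not address whether Theorem~\ref{tail} itself holds in this larger class.

\begin{thebibliography}{99}

\bibitem{AW} R. Askey and J. Wilson, \textit{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. \textbf{54} (1985), no. 319.

\bibitem{Cheng} K. H. Cheng, \textit{Wiman-Valiron theory for a polynomial series based on the Wilson operator}, J. Approx. Theory \textbf{239} (2019), 174--209.

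\bibitem{CC} K. H. Cheng and Y. M. Chiang, \textit{Wiman-Valiron theory for a polynomial series based on the Askey-Wilson operator}, arXiv:2001.02120. All references are to the version dated August 20, 2020.

\bibitem{EM} P. Erd\H{o}s and A. J. Macintyre, \textit{Integral functions with gap power series}, Proc. Edinburgh Math. Soc. (2) \textbf{10} (1954), 62--70.

\bibitem{Gelfond} A. O. Gelfond, \textit{Calculus of Finite Differences}, Hindustan Publishing Corporation, Delhi, 1971.

\bibitem{Hayman} W. K. Hayman, \textit{The local growth of power series: a survey of the Wiman-Valiron method}, Canad. Math. Bull. \textbf{17} (1974), 317--358.

\bibitem{IY} K. Ishizaki and N. Yanagihara, \textit{Wiman-Valiron method for difference equations}, Nagoya Math. J. \textbf{175} (2004), 75--102.

\bibitem{IS} M. E. H. Ismail and D. Stanton, \textit{$q$-Taylor theorems, polynomial expansions, and interpolation of entire functions}, J. Approx. Theory \textbf{123} (2003), 125--146.

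\bibitem{Valiron1} G. Valiron, \textit{Sur les fonctions enti\`eres d'ordre nul et d'ordre fini et en particulier les fonctions \`a correspondance r\'eguli\`ere}, Ann. Fac. Sci. Toulouse (3) \textbf{5} (1913), 117--257.

\bibitem{Valiron2} G. Valiron, \textit{Lectures on the General Theory of Integral Functions}, Privat, Toulouse, 1923.

\bibitem{Wiman} A. Wiman, \textit{\"Uber den Zusammenhang zwischen dem Maximalbetrage einer analytischen Funktion und dem gr\"ossten Gliede der zugeh\"origen Taylor'schen Reihe}, Acta Math. \textbf{37} (1914), 305--326.

\end{thebibliography}

\end{document}
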